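\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}
\newtheorem{corl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cO{\mathcal{O}}
\def\cS{\mathcal{S}}
\def\bar{\overline}
\DeclareMathOperator{\tr}{Tr}

\title{The spectral action of a gauge network as a sum of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Marcolli and van Suijlekom that the quartic spectral action of a quiver representation on the four-dimensional lattice consists of the Wilson action and a lattice Higgs action. We read the action as the squared Hilbert--Schmidt norm of the square of the Dirac operator, whose blocks already display the Higgs potential, the covariant difference and the curvature. No closed walks of length four are enumerated and no traces of gamma matrices are evaluated. The proof applies in any dimension and on any finite piece of the lattice. It also corrects a factor of four in the original formula.
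\end{abstract}
\maketitle

\section{Introduction}

The spectral action \cite{CC97} assigns to a Dirac operator $D$ the number $\tr f(D/\Lambda)$. In their work on gauge networks, Marcolli and van Suijlekom \cite{MvS} attached a Dirac operator to a lattice carrying finite spectral triples on its vertices and unitaries on its edges. Their main theorem \cite[Theorem 28]{MvS} evaluates the spectral action for $f(x)=x^4$, and finds the plaquette action of Wilson \cite{Wil74} together with the action of an adjoint scalar field.

\smallskip

Their proof expands $\tr D^4$ over closed walks. It sorts the walks of length four into three families, counts base points, inserts two vertex operators into the walks of length two in all possible ways, and computes a trace of gamma matrices for each term. Closed walks are also the method of Perez-Sanchez \cite{PS24}, who treats a related Dirac operator without spinors.

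\smallskip

Here we stop at the second power. Since $D$ is self-adjoint, $\tr D^4$ is the sum of the squared Hilbert--Schmidt norms of the blocks of $D^2$. Each block takes one line to compute, and its spinor part is a single unitary, which the norm does not see. Adding up the squares proves the theorem.

\smallskip

The ingredients are classical. Squaring a Dirac operator to expose the curvature is the idea of the Lichnerowicz formula \cite{Lic63}, which is used for the spectral action in the continuum \cite{CC97} and on fuzzy geometries \cite{PS21}. The closest precedent that we know on the lattice is due to Neuberger \cite{Neu00}. In deriving spectral bounds, he squares the hermitian Wilson--Dirac operator, and notes that the traces of the squares of its curvature terms are linearly related to the Wilson action. Summing the squared entries of the square of an adjacency matrix is also a standard way to count four-cycles in a graph. Our contribution is to show that these ideas, applied block by block, give the whole gauge--Higgs formula at once.

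\smallskip

In Section \ref{diracSec} we recall the Dirac operator. In Section \ref{actionSec} we prove the theorem, using no outside results. One correction to the statement is necessary: the formula printed in \cite{MvS} includes the dimension of the spinor space in one of its three terms and omits it from the other two. We prove the formula with this factor restored, and check by an example that the printed coefficients cannot hold. In Section \ref{limitSec} we deduce the continuum limit and the three-dimensional case.

\section{Quiver representations and the lattice Dirac operator}\label{diracSec}
We fix the lattice and the data that it carries, in the notation of \cite{MvS}.

\subsection{The lattice}
Let $\Gamma$ be a finite connected subgraph of $\Z^d$, or of the periodic lattice $(\Z/n\Z)^d$ with $n\geq 5$, and let $l>0$ be the lattice spacing. The infinite lattice, where the trace diverges, is treated in Corollary \ref{corl:infinite}. Each edge $e$ points from $s(e)$ to $t(e)=s(e)+\hat\mu$ for some coordinate vector $\hat\mu$, and $\bar e$ is its reverse. A {\em step} is an edge or a reversed edge, and $\deg v$ is the number of steps leaving $v$. A {\em plaquette} is an elementary square with all four sides in $\Gamma$.

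The spinor space $\cS$ has dimension $\kappa$ and carries pairwise anticommuting self-adjoint unitaries $\gamma_1,\dots,\gamma_d,\gamma$. The case of \cite{MvS} is $d=\kappa=4$, with $\gamma$ the grading. For an edge in the direction $\hat\mu$ we put $\gamma_e=i\gamma_\mu$ and $\gamma_{\bar e}=\gamma_e^*$. The phase $i$ will play no role.

\subsection{The twisted Dirac operator}
A representation of $\Gamma$ in the category $\cC$ of finite spectral triples of \cite{MvS} provides, among other things,
\begin{enumerate}
\item a finite-dimensional Hilbert space $H_v$ and a self-adjoint operator $D_v$ on it, for each vertex $v$;
\item a unitary $L_e:H_{s(e)}\to H_{t(e)}$, for each edge $e$.
\end{enumerate}
We allow arbitrary data of this form, with no compatibility conditions. All $H_v$ have the same dimension $N$, and we set $L_{\bar e}=L_e^*$.

\begin{defn}
The twisted Dirac operator on $\cS\otimes\bigoplus_v H_v$ and its spectral action at $\Lambda=l^{-1}$ are
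$$
(D_{\Gamma,L}\psi)_v=\frac1{2l}\sum_{\substack{\textup{steps } e\\ t(e)=v}}(\gamma_e\otimes L_e)\psi_{s(e)}+(\gamma\otimes D_v)\psi_v,
\qquad S_\Lambda=l^4\tr (D_{\Gamma,L})^4 .
$$
\end{defn}

This is the self-adjoint operator of \cite[Section 4]{MvS} on a flat background, where the spin holonomy is trivial. Throughout, $\tr$ is the ordinary trace and $\|X\|^2=\tr X^*X$.

Given a corner $v$ of a plaquette $p$, we label the steps towards the opposite corner $w$ as in the diagram below, and write $L_p$ for the holonomy:
\begin{equation}\label{eq:plaquette}
\vcenter{\xymatrix{\bullet\ar[r]^{e_3}& w\\ v\ar[u]^{e_4}\ar[r]_{e_1}&\bullet\ar[u]_{e_2}}}
\qquad\qquad L_p=L_{\bar e_4}L_{\bar e_3}L_{e_2}L_{e_1}.
\end{equation}
Another choice of corner or orientation replaces $L_p$ by a unitary conjugate of $L_p$ or $L_p^*$. Thus $\tr L_p+\tr L_p^*$ and $\|L_p-1\|$ depend only on $p$.

\section{The spectral action}\label{actionSec}
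We now prove the main result, and then compare it with the formula in \cite{MvS}.

\subsection{The Wilson and Higgs actions}
In the following, sums run over the vertices $v$, the edges $e$ and the plaquettes $p$ of $\Gamma$, each counted once.

\begin{thm}\label{thm:sa}
There is a constant $C$, depending only on $\Gamma$ and $N$, such that
\begin{equation}\label{eq:main}
\begin{aligned}
\frac1\kappa S_\Lambda={}&-\frac14\sum_p\left(\tr L_p+\tr L_p^*\right)+C+l^4\sum_v\tr D_v^4\\
&+l^2\sum_e\left(\tr D_{s(e)}^2+\tr D_{t(e)}^2-\tr L_e^*D_{t(e)}L_eD_{s(e)}\right).
\end{aligned}
\end{equation}
\end{thm}

\proof
Put $\cD=lD_{\Gamma,L}$. Its blocks are $\cD_{vv}=l\gamma\otimes D_v$ and $\cD_{wv}=\frac12\gamma_e\otimes L_e$ for a step $e$ from $v$ to $w$. By self-adjointness,
$$
S_\Lambda=\|\cD^2\|^2=\sum_{v,w}\|(\cD^2)_{wv}\|^2 .
$$
Each factor $\cD$ moves a vertex by $0$ or by some $\pm\hat\mu$, and for $w\ne v$ the difference $w-v$ determines the two moves up to their order (in the periodic case, because $n\geq5$). Hence $(\cD^2)_{wv}$ vanishes except in the following cases:
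$$
(\cD^2)_{wv}=
\begin{cases}
1\otimes\left(\frac14\deg v+l^2D_v^2\right) & w=v,\\[1mm]
\frac l2\,\gamma\gamma_e\otimes(D_wL_e-L_eD_v) & e \text{ is a step from $v$ to $w$},\\[1mm]
\frac14\,\gamma_{e_2}\gamma_{e_1}\otimes(L_{e_2}L_{e_1}-L_{e_3}L_{e_4}) & v,w \text{ are opposite corners as in \eqref{eq:plaquette}},\\[1mm]
\frac14\,\gamma_{e_2}\gamma_{e_1}\otimes L_{e_2}L_{e_1} & e_2e_1\text{ is the only two-step path to } w\neq v.
\end{cases}
$$
The first line uses $\gamma^2=\gamma_{\bar e}\gamma_e=1$ and $L_{\bar e}L_e=1$. The minus signs come from $\gamma_e\gamma=-\gamma\gamma_e$ and $\gamma_{e_3}\gamma_{e_4}=\gamma_{e_1}\gamma_{e_2}=-\gamma_{e_2}\gamma_{e_1}$.

For a unitary $u$ on $\cS$ we have $\|u\otimes X\|^2=\kappa\|X\|^2$. An edge gives two blocks, adjoint to each other. A plaquette gives four, one for each corner, with $\|L_{e_2}L_{e_1}-L_{e_3}L_{e_4}\|=\|L_p-1\|$. If $q$ is the number of pairs $(v,w)$ in the last case, we obtain
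\begin{equation}\label{eq:squares}
\begin{aligned}
\frac1\kappa S_\Lambda={}&\sum_v\left\|\tfrac14\deg v+l^2D_v^2\right\|^2+\frac{l^2}2\sum_e\left\|D_{t(e)}L_e-L_eD_{s(e)}\right\|^2\\
&+\frac14\sum_p\|L_p-1\|^2+\frac{Nq}{16}.
\end{aligned}
\end{equation}
The three squares expand as
\begin{align*}
\left\|\tfrac14\deg v+l^2D_v^2\right\|^2&=\tfrac{N}{16}(\deg v)^2+\tfrac{l^2}2(\deg v)\tr D_v^2+l^4\tr D_v^4,\\
\left\|D_{t(e)}L_e-L_eD_{s(e)}\right\|^2&=\tr D_{s(e)}^2+\tr D_{t(e)}^2-2\tr L_e^*D_{t(e)}L_eD_{s(e)},\\
\|L_p-1\|^2&=2N-\tr L_p-\tr L_p^*.
\end{align*}
Since $\sum_v(\deg v)\tr D_v^2=\sum_e(\tr D_{s(e)}^2+\tr D_{t(e)}^2)$, this is Eq.~\eqref{eq:main}.
\endproof

The proof also gives the constant: $C=\frac N{16}\left(\sum_v(\deg v)^2+8P+q\right)$, with $P$ the number of plaquettes. On the full lattice $(\Z/n\Z)^4$ we have $\deg v=8$, $P=6n^4$ and $q=8n^4$, so that $C=\frac{15}2Nn^4$.

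On the infinite lattice both sides of \eqref{eq:main} are divergent sums, and the formula has the usual meaning of a lattice action: it computes the effect of any local change of the fields.

\begin{corl}\label{corl:infinite}
Let $D$ and $D'$ be the twisted Dirac operators of two sets of data on $\Z^d$, with the same spaces $H_v$, that differ at finitely many vertices and edges. Then $D^4-D'^4$ has finite rank, and $\kappa^{-1}l^4\tr(D^4-D'^4)$ is the termwise difference of the right-hand sides of \eqref{eq:main}.
\end{corl}
\proof
The column of $D^4$ at $v$ involves only the data within distance four of $v$. So $D^4-D'^4$ has finitely many non-zero blocks, and they are unchanged when $\Z^d$ is replaced by a sufficiently large box. Apply Theorem \ref{thm:sa} to that box.
\endproof

\subsection{The coefficients}
For $d=\kappa=4$, Theorem \ref{thm:sa} says that the plaquette, vertex and edge sums enter $S_\Lambda$ with coefficients $(-1,\,4l^4,\,4l^2)$. If the trace over $\cS$ is normalized, these become $(-\frac14,\,l^4,\,l^2)$. The January 2013 arXiv version of \cite[Theorem 28]{MvS} has the same three sums with coefficients $(-\frac14,\,l^4,\,4l^2)$, which mixes the two conventions. The formula quoted in \cite{PS25} is four times that one. The following check is independent of our proof.

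\begin{ex}
On $(\Z/n\Z)^4$ take $A_v=H_v=\C$, $L_e=1$ and $D_v=m\in\R$. This is a representation in $\cC$. Here $D_{\Gamma,L}=D_0+m\gamma$, where $D_0$ anticommutes with $\gamma$, so that
$$
(D_{\Gamma,L})^4=D_0^4+2m^2D_0^2+m^4 .
$$
Each block column of $D_0$ contains eight unitary $4\times4$ matrices divided by $2l$, whence $\tr D_0^2=8n^4/l^2$. Therefore
$$
S_\Lambda(m)-S_\Lambda(0)=n^4\left(16\,l^2m^2+4\,l^4m^4\right),
$$
in agreement with \eqref{eq:main}. The printed coefficients give $n^4(16\,l^2m^2+l^4m^4)$, and no overall normalization of the trace removes the discrepancy.
\end{ex}

\begin{rem}\label{rem:higgs}
Morphisms in $\cC$ satisfy $D_{t(e)}L_e=L_eD_{s(e)}$. For a representation in $\cC$ the edge sum in \eqref{eq:squares} therefore vanishes, and all $D_v$ have the same spectrum. This recovers the observation of Perez-Sanchez \cite{PS24,PS25} that the Higgs field of such a representation is not dynamical. Theorem \ref{thm:sa} holds with or without this constraint.
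\end{rem}

\section{Continuum limit and the three-dimensional lattice}\label{limitSec}
We finish with the two applications made in \cite[Section 4]{MvS}.

\subsection{The Yang--Mills--Higgs action}
Let $\Gamma=(\Z/n\Z)^4$ be embedded with spacing $l=R/n$ in the fixed torus $M=(\R/R\Z)^4$, and let $\kappa=4$ and $H_v=\C^N$. Given smooth hermitian matrix-valued functions $A_\mu$ and $\Phi$ on $M$, set
$$
F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu-i[A_\mu,A_\nu],\qquad \nabla_\mu\Phi=\partial_\mu\Phi-i[A_\mu,\Phi].
$$
We take $D_x=\Phi(x)$. On the edge from $x$ to $x+l\hat\mu$ we take for $L_e$ either $e^{ilA_\mu(x)}$ or the path-ordered exponential of $i\int_eA$. These data need not satisfy the constraint of Remark \ref{rem:higgs}.

\begin{prop}
As $l=\Lambda^{-1}\to0$,
$$
S_\Lambda=18Nn^4+\int_M\tr\left(\tfrac12F_{\mu\nu}F^{\mu\nu}+2\,\nabla_\mu\Phi\,\nabla^\mu\Phi+16\Lambda^2\Phi^2+4\Phi^4\right)+\cO(l).
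$$
\end{prop}
\proof
For either choice, $L_e=1+ilA_\mu(x)+l^2B_\mu(x)+\cO(l^3)$ uniformly in $x$, with $B_\mu$ smooth. For a plaquette at $x$ with $e_1$ along $\hat\mu$ and $e_2$ along $\hat\nu$, this gives
$$
L_{e_2}L_{e_1}=1+il(A_\mu+A_\nu)+l^2\left(B_\mu+B_\nu+i\partial_\mu A_\nu-A_\nu A_\mu\right)+\cO(l^3),
$$
and $L_{e_3}L_{e_4}$ is obtained by exchanging $\mu$ and $\nu$. Thus
$$
L_{e_2}L_{e_1}-L_{e_3}L_{e_4}=il^2F_{\mu\nu}+\cO(l^3),\qquad
D_{t(e)}L_e-L_eD_{s(e)}=l\,\nabla_\mu\Phi+\cO(l^2).
$$
Insert these in \eqref{eq:squares}, with $\deg v=8$ and $q=8n^4$. We get $18Nn^4$ plus the Riemann sum of the stated integral, with an error $\cO(l^5)$ at each of the $\cO(l^{-4})$ vertices. Equally spaced Riemann sums of a smooth periodic function converge faster than any power of $l$, because its Fourier coefficients decay rapidly. So they may be replaced by integrals, also in the term containing $\Lambda^2$.
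\endproof

This is the functional of \cite[Proposition 29]{MvS}, with corrected numerical coefficients.

\subsection{The Kogut--Susskind interaction}
If all $D_v$ vanish, the grading $\gamma$ is not used in the definition of $D_{\Gamma,L}$ or in the proof of Theorem \ref{thm:sa}. We may then take $d=3$, with the Pauli matrices acting on $\cS=\C^2$, and \eqref{eq:main} reads
$$
S_\Lambda=-\frac12\sum_p\left(\tr L_p+\tr L_p^*\right)+2C .
$$
This is \cite[Proposition 32]{MvS}, which identifies the spectral action in three dimensions with the magnetic term of the Kogut--Susskind Hamiltonian \cite{KS75}.

\end{document}
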